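\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathscr N}
\newcommand{\HH}{\mathscr H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\ML}{\mathcal M_L}
\newcommand{\GL}{\mathcal G_L}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title[Hardy spaces and endpoint estimates for flag-like singular integrals]{Hardy spaces $H^p$, $0<p\le1$, and sharp endpoint estimates for flag-like singular integrals on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

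\begin{abstract}
Wang and Wu introduced flag-like singular integrals on the Shilov boundaries of a family of Siegel domains. They proved $L^p$-boundedness for $1<p<\infty$ and decomposed functions with integrable area function into atoms. We show that for every $0<p\le1$ the radial, nontangential and grand maximal functions, the Littlewood-Paley function, the area function and the atoms all define the same space $H^p$, and we determine exactly how much cancellation an atom needs. Flag-like singular integrals are bounded on $H^p$ and are of weak type $L(\log L)^2$, while the Cauchy-Szeg\H o projection is of weak type $L\log L$. Both exponents are optimal. The Cauchy-Szeg\H o projection maps $H^p$ onto the holomorphic Hardy space. The characterizations by maximal and square functions, and the corresponding bounds for singular integrals, are proved on quotients of products of any number of stratified groups.
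\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider the Siegel domain
\[
\mathcal D=\{(z,w)\in\mathbb C^{n_1+n_2+n_3}\times\mathbb C^2;\ \operatorname{Im}w_\alpha>|z_\alpha|^2+|z_3|^2,\ \alpha=1,2\}.
\]
For $F$ holomorphic on $\mathcal D$ and $\varepsilon\in\R^2_+$, let $F_\varepsilon(z,t)$ be the value of $F$ at $w_\alpha=t_\alpha+i(\varepsilon_\alpha+|z_\alpha|^2+|z_3|^2)$. The {\it holomorphic Hardy space} $H^p(\mathcal D)$ is defined by $\|F\|_{H^p(\mathcal D)}:=\sup_\varepsilon\|F_\varepsilon\|_p<\infty$.

Let $\HH_\mu=\mathbb C^{n_\mu}\times\R$ be the Heisenberg group with the law $(z,u)(z',u')=(z+z',u+u'+2\operatorname{Im}z\cdot\bar z')$. The Shilov boundary $\N_0=\mathbb C^{n_1+n_2+n_3}\times\R^2$ of $\mathcal D$ is the quotient group of $\HH_1\times\HH_2\times\HH_3$ under
\begin{equation}\label{eq:pi0}
\pi(z,u)=(z,u_1+u_3,u_2+u_3).
\end{equation}
The {\it Cauchy-Szeg\H o projection} $\mathcal P$ is the orthogonal projection of $L^2(\N_0)$ onto the boundary values of $H^2(\mathcal D)$. Away from its singularities, its convolution kernel is
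\begin{equation}\label{eq:szego}
\mathsf S(z,t)=\sum_{l=0}^{n_3}\frac{c_l}{(|z_1|^2+|z_3|^2-it_1)^{n_1+l+1}(|z_2|^2+|z_3|^2-it_2)^{n_2+n_3-l+1}},\qquad c_l>0 .
\end{equation}
Wang and Wu \cite{WW} identified $\mathsf S$ as the push-forward of a tri-parameter product kernel, and called such kernels {\it flag-like}. They proved that these kernels are bounded convolutors of $L^p(\N_0)$ for $1<p<\infty$, and that every $f\in L^1(\N_0)$ with integrable area function has an atomic decomposition \cite[Theorems 1.4, 1.5]{WW}. This suggests a full Hardy space theory on $\N_0$, valid for all $0<p\le1$ and containing $H^p(\mathcal D)$. We establish such a theory here.

The model is the product theory of Chang-Fefferman \cite{CF} and Merryfield \cite{Mer}. For the flag kernels of M\"uller-Ricci-Stein \cite{MRS} on the Heisenberg group, Han-Lu-Sawyer \cite{HLS} defined Hardy spaces by square functions, and Chen-Cowling-Lee-Li-Ottazzi \cite{CCLLO} proved that the usual definitions of $H^1$ agree. On a product of two stratified groups, the maximal characterization of $H^1$ is due to Cowling-Fan-Li-Yan \cite{CFLY}, and the weak type $L\log L$ estimate to Cowling-Lee-Li-Pipher \cite{CLLP} (see also \cite{Li,LLSY}).

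Since \cite{WW}, the Hardy space theory has been developed mainly for commutative analogues of \eqref{eq:pi0}. For the projection $\R^{3m}\to\R^{2m}$ and $p=1$, Fu-Li-Liang-Wang-Wu \cite{FLLWW} identified the atomic and square function spaces by means of a covering lemma, and Li-Liang-Wen-Wu \cite{LLWW} added the nontangential Poisson maximal function. When all factors are one-dimensional, Calzi \cite{Ca}, building on \cite{FGWW}, compared the Poisson maximal and square functions for all $p\le1$ by using Hilbert transforms. None of these results covers $\N_0$.

We work in a setting that contains all these groups. Let $G_\mu$, $\mu=1,\dots,k$, be a stratified group of homogeneous dimension $Q_\mu$, with horizontal left invariant vector fields $Y_{\mu j}$, sub-Laplacian $\Delta_\mu=-\sum_jY_{\mu j}^2$ and Carnot-Carath\'eodory norm $|\cdot|$. Put $Q_*=\max_\mu Q_\mu$. Let
\[
\pi:G=G_1\times\dots\times G_k\longrightarrow\N
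\]
be a homomorphism onto a simply connected nilpotent Lie group, injective on each factor. For $x\in\N$ and $h\in G$ we write $xh$ for $x\pi(h)$. Each $\br\in\R^k_+$ acts on $G$ by dilating the factors separately. Set
\[
B(\br)=\{h;\ |h_\mu|<r_\mu\text{ for all }\mu\},\qquad
\Phi_\br(h)=\Phi(\br^{-1}h)\prod_\mu r_\mu^{-Q_\mu},\qquad
\wt h=\prod_\mu(1+|h_\mu|).
\]
A {\it tube} is a set $T(x,\br)=x\pi(B(\br))$, and $V(\br)$ is its measure. For $f\in\Sc'(\N)$ and $\Phi\in\Sc:=\Sc(G)$, let
\[
f*\Phi(x)=\int_Gf(xh^{-1})\Phi(h)\,dh .
\]
This is the convolution on $\N$ of $f$ with the push-forward $\pi_*\Phi$. Let $\|\Phi\|_{(L)}=\max_{|I|\le L}\sup_h\wt h^L|\tilde Y^I\Phi(h)|$, where $\tilde Y^I$ is a word of length $|I|$ in the horizontal right invariant vector fields. The {\it radial, nontangential and grand maximal functions} are
\[
M_\phi f=\sup_\br|f*\phi_\br|,\qquad
M^*_\phi f(x)=\sup_{\br}\sup_{T(x,\br)}|f*\phi_\br|,\qquad
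\ML f=\sup_{\|\Phi\|_{(L)}\le1}M_\Phi f .
\]

A function $\varphi^{(\mu)}$ on $G_\mu$ is {\it Poisson bounded} if $|Y^I\varphi^{(\mu)}(h)|\le C_I(1+|h|)^{-Q_\mu-|I|-1}$ for all words $Y^I$. As in \cite{WW}, it is {\it w-invertible} if there is a Poisson bounded $\psi^{(\mu)}$ with
\[
\lim_{\epsilon\to0}\int_\epsilon^{1/\epsilon}u*\varphi^{(\mu)}_r*\psi^{(\mu)}_r\,\frac{dr}r=u\qquad\text{in }L^2(G_\mu)
\]
for all $u\in L^2(G_\mu)$. Both functions may be vector-valued, in which case we sum over components. We call $\varphi=\varphi^{(1)}\otimes\dots\otimes\varphi^{(k)}$ {\it admissible} if each factor is Poisson bounded, w-invertible and of mean zero. The {\it Littlewood-Paley function} and the {\it area function} are given by
\[
g_\varphi f(x)^2=\int_{\R^k_+}|f*\varphi_\br(x)|^2\frac{d\br}\br,\qquad
S_\varphi f(x)^2=\int_{\R^k_+}\int_{T(x,\br)}|f*\varphi_\br(y)|^2\frac{dy}{V(\br)}\frac{d\br}\br .
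\]
We say that $f$ {\it vanishes weakly at infinity} if, for every $\Phi\in\Sc$, $f*\Phi_\br(e)\to0$ as $\br\to\infty$ in $[1,\infty)^k$, where $e$ is the identity and $\br\to\infty$ means $\max_\mu r_\mu\to\infty$. This holds for $f\in L^q$, $1\le q<\infty$, and it makes $f*\varphi_\br$ meaningful (Section 2.3).

\begin{thm}\label{thm:main}
Let $0<p\le1$, let $\phi\in\Sc$ have nonzero integral, and let $\varphi$ be admissible. If $L\ge L_0(p,G)$, the following are equivalent for $f\in\Sc'(\N)$:
\begin{enumerate}
\item $\ML f\in L^p$;
\item $M^*_\phi f\in L^p$;
\item $M_\phi f\in L^p$;
\item $f$ vanishes weakly at infinity and $g_\varphi f\in L^p$;
\item $f$ vanishes weakly at infinity and $S_\varphi f\in L^p$.
\end{enumerate}
The five $L^p$ quasi-norms are then comparable.
\end{thm}

We denote this space by $H^p(\N)$ and put $\|f\|_{H^p}=\|\ML f\|_p$.

To define atoms, fix an integer $\sigma\ge1$ and, for each $\bj\in\Z^k$, a measurable partition $\mathfrak R_\bj$ of $\N$ into sets $R$ with
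\[
T(x_R,2^{\bj-\sigma})\subset R\subset T(x_R,2^{\bj+\sigma}).
\]
We call $R$ a {\it shard} of scale $\bj(R)=\bj$ and put $R^*=T(x_R,2^{\bj+2\sigma})$. A maximal disjoint family of tubes of size $2^\bj$ produces such a partition; explicit ones on $\N_0$ are constructed in \cite[Section 6]{WW}. Let $M\ge1$ be an integer. A {\it $(p,M)$-atom} is a sum $a=\sum_Ra_R$, over the shards whose interiors lie in an open set $E$ of finite measure, such that
\begin{itemize}
\item[(i)] $a_R=\Delta_1^M\cdots\Delta_k^Mb_R$, with $a_R,b_R\in L^2(\N)$ and $\operatorname{supp}b_R\subset R^*$;
\item[(ii)] for every choice of signs, $\sum_R\pm a_R$ converges in $L^2$ and has norm at most $|E|^{1/2-1/p}$.
\end{itemize}
For $p=1$ and $\N=\N_0$ these are the atoms of \cite{WW}, where it is noted that one may equally well sum over maximal shards \cite[Lemma 7.1]{WW}. The condition
\begin{equation}\label{eq:H}
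\ker\pi\subset[G,G]
\end{equation}
holds for $\N_0$, and for every product $\N=G$.

\begin{thm}\label{thm:atom}
Assume \eqref{eq:H} and let $0<p\le1$. If $2M>Q_*(1/p-1)$, then $H^p(\N)$ consists exactly of the sums $f=\sum\lambda_ja_j$, convergent in $\Sc'(\N)$, of $(p,M)$-atoms with $\sum|\lambda_j|^p<\infty$. Moreover $\|f\|^p_{H^p}\approx\inf\sum|\lambda_j|^p$. If $2M\le Q_*(1/p-1)$, some $(p,M)$-atom does not belong to $H^p(\N)$.
\end{thm}

In particular, the area function space and the atomic space of \cite{WW} coincide, and depend neither on the admissible $\varphi$ nor on $M\ge1$. For $p=1$ the lifting gives one more description.

\begin{thm}\label{thm:lift}
$H^1(\N)=\pi_*H^1(G)$, and $\|f\|_{H^1(\N)}\approx\inf\{\|F\|_{H^1(G)};\ \pi_*F=f\}$. Here $H^1(G)$ is the $k$-parameter product Hardy space.
\end{thm}

By a {\it product kernel} we mean a distribution $K=\sum_{\bj\in\Z^k}(\Phi^\bj)_{2^\bj}$ on $G$, where $\{\Phi^\bj\}$ is bounded in $\Sc$ and $\int_{G_\mu}\Phi^\bj dh_\mu=0$ for all $\mu$. Every kernel with the standard product size estimates and cancellation conditions has this form \cite[Section 2.2]{NRS}. The associated {\it flag-like singular integral} on $L^2(\N)$ is $T_Kf=\sum_\bj f*(\Phi^\bj)_{2^\bj}$.

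\begin{thm}\label{thm:sio}
$T_K$ extends from $L^2\cap H^p$ to a bounded operator on $H^p(\N)$ for every $0<p\le1$. For $f\in L^2(\N)$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
|\{|T_Kf|>\lambda\}|\le C\int_\N\frac{|f|}\lambda\log^{k-1}\Big(2+\frac{|f|}\lambda\Big).
\end{equation}
Under \eqref{eq:H} this is optimal: for some $K$ and some bounded $f$ of compact support, the left side is at least $c\lambda^{-1}\log^{k-1}(1/\lambda)$ for all small $\lambda$.
\end{thm}

Thus on $\N_0$ the third parameter costs a full logarithm, although the center is two-dimensional. The Cauchy-Szeg\H o projection does better.

\begin{thm}\label{thm:szego}
{\rm(1)} Let $0<p\le1$. Then $\mathcal P$ is a bounded projection on $H^p(\N_0)$, and $F\mapsto\lim_{\varepsilon\to0}F_\varepsilon$, with the limit taken in $\Sc'(\N_0)$, is an isomorphism of $H^p(\mathcal D)$ onto $\mathcal PH^p(\N_0)$.

{\rm(2)} For $f\in L^2(\N_0)$ and $\lambda>0$,
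\[
|\{|\mathcal Pf|>\lambda\}|\le C\int_{\N_0}\frac{|f|}\lambda\log\Big(2+\frac{|f|}\lambda\Big).
\]
This is optimal in the sense of Theorem \ref{thm:sio}.
\end{thm}

By Theorems \ref{thm:atom} and \ref{thm:szego}, $H^p(\mathcal D)$ consists of the sums $\sum\lambda_j\mathcal Pa_j$ with $\sum|\lambda_j|^p<\infty$. For $p=1$ and a product of two Siegel upper half spaces, such a decomposition was obtained in \cite{WW1}.

Section 2 collects facts about tubes and reproducing formulae. In Section 3 one absorption argument removes the dependence on both $\phi$ and $\varphi$. In Section 4 we bound the area function by the maximal function, using a bilinear inequality for heat semigroups that can be iterated over any number of factors. Section 5 proves Theorems \ref{thm:main}--\ref{thm:lift}. There an inclusion-exclusion over scales replaces Journ\'e's covering lemma and gives the optimal range of $M$. Sections 6 and 7 prove Theorems \ref{thm:sio} and \ref{thm:szego}. The appendix contains two decompositions of the Cauchy-Szeg\H o kernel.

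\section{Tubes and reproducing formulae}

We write $\mathbb N=\{0,1,\dots\}$, $\Phi_{[\bj]}=\Phi_{2^\bj}$ and $|\bj|=\sum|j_\mu|$. The componentwise positive and negative parts of $\bj$ are $\bj_\pm\in\mathbb N^k$. To treat $L^p$ and weak type estimates together, we let
\[
\Theta(t)=t^p\quad(0<p\le1),\qquad\text{or}\qquad\Theta(t)=\min(t^{1/2},t^{3/2})\quad(\text{and then }p=1/2).
\]
In both cases $s:=p/2$.

\subsection{Tubes and the iterated maximal function}
Each $\pi(G_\mu)$ is a closed normal subgroup isomorphic to $G_\mu$. Integration over its cosets carries inequalities for left invariant operators from $G_\mu$ to $\N$. Let $X_{\mu j}=d\pi(Y_{\mu j})$. We use the symbols $\nabla_\mu$ and $\Delta_\mu$ on both groups. For $A\subset\{1,\dots,k\}$, we put $\Delta_A=\prod_{\mu\in A}\Delta_\mu$ and denote by $*_A$ the convolution along $\prod_{\mu\in A}G_\mu$. Convolutions and derivatives along different factors commute, and
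\[
(f*\Phi)*\Psi=f*(\Phi*\Psi),\quad X_{\mu j}(f*\Phi)=f*Y_{\mu j}\Phi,\quad(X_{\mu j}f)*\Phi=f*\tilde Y_{\mu j}\Phi .
\]
Since $\pi$ is linear in exponential coordinates, $\pi_*\Sc=\Sc(\N)$.

Boundedly many translates of $B(\br)$ cover $B(2\br)$, so $V(2\br)\lesssim V(\br)$. Also $V(\br)\to\infty$ as $\br\to\infty$ in $[1,\infty)^k$, because each $\pi(G_\mu)$ is closed and noncompact. Let $\chi_\br=1_{B(\br)}/|B(\br)|$. For $u\ge0$,
\begin{equation}\label{eq:avg}
u*\chi_\br(x)\lesssim\frac1{V(\br)}\int_{T(x,\br)}u\lesssim u*\chi_{3\br}(x).
\end{equation}
Indeed, $g^{-1}B(\br)\subset B(2\br)\subset g^{-1}B(3\br)$ for $g\in B(\br)$. If $v$ is the measure of $\ker\pi\cap B(2\br)$ in $\ker\pi$, this gives $\pi_*1_{B(\br)}\le v1_{T(e,\br)}\le\pi_*1_{B(3\br)}$. Integrating, we get $vV(\br)\approx|B(\br)|$, and \eqref{eq:avg} follows.

The {\it iterated maximal function} $M_{it}u=\sup_\br|u|*\chi_\br$ is dominated by the composition of the Hardy-Littlewood operators of the $k$ factors. Hence it is bounded on $L^q$ and on $L^q(\ell^r)$ for $1<q,r<\infty$, by the Fefferman-Stein inequality on spaces of homogeneous type \cite{GLY}. It follows that, for $u_\bj\ge0$,
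\begin{equation}\label{eq:FS}
\int\Theta\Big(\big\|\big(M_{it}(u_\bj^s)^{1/s}\big)_\bj\big\|_{\ell^2}\Big)\lesssim\int\Theta\big(\|(u_\bj)_\bj\|_{\ell^2}\big).
\end{equation}
For the second choice of $\Theta$, split $(u_\bj)$ according to whether its $\ell^2$ norm exceeds $1$, and use the estimates in $L^{1/2}$ and $L^{3/2}$ respectively.

\subsection{Test functions}
Let $\Sc_0$ consist of the $\Phi\in\Sc$ with mean zero in each variable $h_\mu$, and $\Sc_\infty$ of those with all moments zero in each variable. Since $\wt{gh}\le\wt g\wt h$,
\begin{equation}\label{eq:trans}
f*\Phi_\br(xh)=f*\Psi_\br(x),\quad\text{where }\Psi=\Phi(\cdot\,(\br^{-1}h)),\quad\|\Psi\|_{(L)}\le\wt{\br^{-1}h}^L\|\Phi\|_{(L)}.
\end{equation}
In particular $M_\phi f\le M^*_\phi f\lesssim\ML f$.

We use the following standard consequence of Taylor's formula \cite[Chapter 1]{FS}. If $\Phi,\Psi\in\Sc(G_\mu)$ and $\Psi$ annihilates the polynomials of homogeneous degree less than $N\ge0$, then for each $L'$ there is $L$ with
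\begin{equation}\label{eq:AO}
\|\Psi_r*\Phi\|_{(L')}+\|\Phi*\Psi_r\|_{(L')}\lesssim r^N\|\Phi\|_{(L)}\|\Psi\|_{(L)},\qquad0<r\le1 .
\end{equation}
On $G$ we apply this in one variable at a time.

A Poisson bounded function $u$ on $G_\mu$ can be written as
\begin{equation}\label{eq:bump}
u=\sum_{m\ge0}2^{-m}(u^m)_{2^m},
\end{equation}
with the $u^m$ supported in the unit ball and bounded in $\Sc(G_\mu)$. To see this, take a smooth $\theta$ supported in the unit ball, equal to $1$ near the identity, with $\int\theta=1$. Put $\theta^m(h)=\theta(2^{-m}h)$ and telescope the sequence $\theta^mu$. If $\int u=0$, telescope $\theta^mu-(\int\theta^mu)\theta_{2^m}$ instead; then all $u^m$ have mean zero. If $u$ is Schwartz, the coefficient $2^{-m}$ can be replaced by $2^{-Nm}$ for any $N$.

For an even Schwartz function $n$ on $\R$, let $\mathcal K(n)$ be the convolution kernel of $\prod_\mu n(\sqrt{\Delta_\mu})$ on $G$. By Hulanicki's theorem \cite{Hu}, $\mathcal K(n)\in\Sc$; it lies in $\Sc_\infty$ if $n$ vanishes near $0$. Fix a real even $m_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
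\[
m_1(\xi)=m_0(\xi)-m_0(2\xi),\qquad\gamma^0=\mathcal K(m_0),\qquad\gamma=\mathcal K(m_1),\qquad\mathfrak h=\mathcal K(e^{-\xi^2}).
\]
By the spectral theorem $\gamma$ is admissible, with a multiple of itself as w-inverse. So is $\nabla\mathfrak h:=\nabla_1\cdots\nabla_k\mathfrak h$. On each factor its w-inverse has components $-4\tilde Y_{\mu j}\mathfrak h^{(\mu)}$, because $\int_0^\infty4r^2\Delta_\mu e^{-2r^2\Delta_\mu}dr/r$ is the identity.

\subsection{Distributions vanishing weakly at infinity}
By \eqref{eq:avg}, $|f*\Phi_\br|\le C_\Phi V(\br)^{-1/q}\|f\|_q$ for $1\le q<\infty$. By \eqref{eq:trans},
\begin{equation}\label{eq:bdd}
\|f*\Phi_\br\|_\infty\lesssim\|\Phi\|_{(L)}V(\br)^{-1/p}\|\ML f\|_p .
\end{equation}
So elements of $L^q$ and of $H^p:=\{f;\ \ML f\in L^p\}$ vanish weakly at infinity, and $H^p$ embeds continuously in $\Sc'(\N)$. If $f_n\to f$ in $\Sc'(\N)$, then $\ML f\le\liminf\ML f_n$. Hence $H^p$ is complete.

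\begin{lem}\label{lem:inf}
Let $f$ vanish weakly at infinity. There are $N$ and $C$, depending on $f$, such that for all $\Phi\in\Sc$, $h\in G$ and $\br\in\R_+^k$,
\begin{equation}\label{eq:apriori}
|f*\Phi_\br(\pi(h))|\le C\|\Phi\|_{(N)}\wt{\br^{-1}h}^N\prod_\mu\min(r_\mu,1)^{-N}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rep}
f=\lim_{n\to\infty}\sum_{\bj\in[-n,n]^k}f*\gamma_{[\bj]}\qquad\text{in }\Sc'(\N).
\end{equation}
For arbitrary $f\in\Sc'(\N)$, \eqref{eq:apriori} holds for $\br$ bounded above, with $C$ depending on the bound.
\end{lem}

\begin{proof}
By the Banach-Steinhaus theorem, the functionals $\Phi\mapsto f*\Phi_\br(e)$, $\br\in[1,\infty)^k$, are equicontinuous. Write $\Phi_\br=(\Phi_{\min(\br,1)})_{\max(\br,1)}$ and use \eqref{eq:trans} to get \eqref{eq:apriori}. The last assertion is proved in the same way.

Bounded subsets of $\Sc$ are relatively compact, so these functionals tend to zero uniformly on them. Now $\sum_{\bj\in[-n,n]^k}\gamma_{[\bj]}=\sum\pm\gamma^0_{[\bl]}$, summed over $\bl\in\{-n,n+1\}^k$. For $\bl=(-n,\dots,-n)$ the sign is $+$ and $\gamma^0_{[\bl]}*\Phi\to\Phi$ in $\Sc$. For the other $\bl$, \eqref{eq:AO} shows that $\gamma^0_{[\bl]}*\Phi=\Psi_{[\bl_+]}$ with $\Psi$ in a bounded set, so $f*\gamma^0_{[\bl]}*\Phi(e)\to0$. This proves \eqref{eq:rep}.
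\end{proof}

For admissible $\varphi$, \eqref{eq:bump} gives $\varphi=\sum_{\bm\in\mathbb N^k}2^{-|\bm|}(\varphi^\bm)_{[\bm]}$ with $\{\varphi^\bm\}$ bounded in $\Sc_0$. If $f$ vanishes weakly at infinity, we set
\begin{equation}\label{eq:fphi}
f*\varphi_\br=\sum_\bm2^{-|\bm|}f*(\varphi^\bm)_{2^\bm\br}.
\end{equation}
By \eqref{eq:apriori} the series converges absolutely, with a polynomial majorant. It is the usual convolution if $f\in L^q$ or $\varphi\in\Sc$.

\section{The grand maximal function and the grand square function}

Define the {\it grand square function} by
\[
\GL f=\Big(\sum_{\bj\in\Z^k}(\mathcal A_\bj f)^2\Big)^{1/2},\qquad
\mathcal A_\bj f=\sup\{|f*\Phi_{[\bj]}|;\ \Phi\in\Sc_0,\ \|\Phi\|_{(L)}\le1\}.
\]
If $2^\bj\le\br\le2^{\bj+1}$ and $y\in T(x,\br)$, then \eqref{eq:trans} and \eqref{eq:fphi} give $|f*\varphi_\br(y)|\lesssim\sum_\bm2^{-|\bm|}\mathcal A_{\bj+\bm}f(x)$. Therefore
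\begin{equation}\label{eq:easy}
g_\varphi f+S_\varphi f\lesssim\GL f .
\end{equation}

\begin{prop}\label{prop:grand}
There is $L_0=L_0(p,G)>Q_*$ such that the following hold for $L\ge L_0$.

{\rm(1)} If $\phi\in\Sc$, $\int\phi\ne0$ and $f\in\Sc'(\N)$, then $\int\Theta(\ML f)\lesssim\int\Theta(M_\phi f)$.

{\rm(2)} If $\varphi$ is admissible and $f$ vanishes weakly at infinity, then
\[
\int\Theta(\GL f)\approx\int\Theta(g_\varphi f)\approx\int\Theta(S_\varphi f).
\]
\end{prop}

The proof uses tangential maximal functions as in \cite{FeS,ST}, and Rychkov's device \cite{Ry} of running the argument twice. We factor the reference kernel only approximately through $\phi$ or $\varphi$. For this reason the dilates of $\phi$ need not commute, and the w-inverse needs no vanishing moments.

\begin{proof}
We treat both cases together. Let $\eta=\mathcal K(n)$, where $n\in C_c^\infty(\R)$ is even.
\begin{itemize}
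\item In case (1), let $n=1$ on $[0,2]$, $J=-\mathbb N^k$ and $\mathcal T=\Sc$. Normalize $\int\phi=1$, and put $\varphi=\phi$ and $W=M_\phi f$.
\item In case (2), let $n=1$ on $[1/2,2]$ and $n=0$ near $0$, and let $J=\Z^k$ and $\mathcal T=\Sc_0$. Let $W$ be $g_\varphi f$ or $S_\varphi f$.
\end{itemize}
We may assume $\int\Theta(W)<\infty$. For an integer $d>Q_*/s$, put $\omega(\bi)=2^{-|\bi_+|/2-d|\bi_-|}$ and
\[
P_\bj(x)=\sup_{h\in G}\frac{|f*\eta_{[\bj]}(xh)|}{\wt{2^{-\bj}h}^d},\qquad
P^*_\bj=\sup_{\bi\in J}\omega(\bi)P_{\bj+\bi}.
\]
Since $\omega(\bi)\omega(\bi')\le\omega(\bi+\bi')$,
\begin{equation}\label{eq:sub}
\omega(\bi)P^*_{\bj+\bi}\le P^*_\bj,\qquad\bi\in J .
\end{equation}
The constants in Steps 1--3 do not depend on $\pi$. We may therefore compute at $\bj=0$, and obtain other scales by composing $\pi$ with a dilation.

{\it Step 1.} There are $C_0$ and $L(d)$ such that for $\Phi\in\mathcal T$,
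\begin{equation}\label{eq:A}
|f*\Phi_{[\bj]}(xh)|\le C_0\|\Phi\|_{(L(d))}\wt{2^{-\bj}h}^dP^*_\bj(x).
\end{equation}
In case (2), $\gamma=\eta*\gamma$ and \eqref{eq:rep} give $f*\Phi=\sum_{\bi\in J}(f*\eta_{[\bi]})*\Phi^\bi$ with $\Phi^\bi=\gamma_{[\bi]}*\Phi$. In case (1) the same formula holds, with $\gamma$ replaced by $\gamma^0$ in the factors where $i_\mu=0$. By \eqref{eq:AO}, in both cases,
\[
|\Phi^\bi|\lesssim\|\Phi\|_{(L(d))}\,2^{-|\bi_+|-3d|\bi_-|}\big(\wt\cdot^{-3d}\big)_{[\bi_+]} .
\]
Since $\wt{2^{-\bi}(hg^{-1})}\le2^{|\bi_-|}\wt h\wt{2^{-\bi_+}g}$, we obtain
\[
|f*\Phi(xh)|\lesssim\|\Phi\|_{(L(d))}\wt h^d\sum_{\bi\in J}2^{-|\bi_+|-2d|\bi_-|}P_\bi(x).
\]
This proves \eqref{eq:A}.

{\it Step 2.} There are $\epsilon\in(0,1)$, a finite measure $\nu$ on $[\epsilon,1/\epsilon]^k$ and a bounded family $\{\Psi^\br\}$ in $\Sc$ such that
\begin{equation}\label{eq:factor}
\eta=\int\varphi_\br*\Psi^\br\,d\nu(\br)+\eta',\qquad\eta'\in\mathcal T,\qquad C_0\|\eta'\|_{(L(d))}\le\tfrac12 .
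\end{equation}
In case (1), take the point mass at $(\epsilon,\dots,\epsilon)$ and $\Psi^\br=\eta$, with $\epsilon$ small. In case (2), take $d\nu=d\br/\br$ and $\Psi^\br=\psi_\br*\eta$. By \eqref{eq:AO} and \eqref{eq:bump}, on each factor the functions $\psi_r*\eta$, $r>0$, are bounded in $\Sc_\infty$, and each seminorm of $\varphi_r*\psi_r*\eta$ is at most a multiple of
\[
\sum_{m\ge0}2^{-m}\min\big(2^mr,(2^mr)^{-1}\big)\lesssim\min(r^{1/2},r^{-1}).
\]
So the integral in \eqref{eq:factor} converges in $\Sc_\infty$ as $\epsilon\to0$. By w-invertibility its limit is $\eta$.

{\it Step 3.} Put $U_\bj=\int|f*\varphi_{2^\bj\br}|\,d\nu(\br)$. From \eqref{eq:factor}, \eqref{eq:A} and $\wt{g^{-1}h}^{-d}\le\wt h^d\wt g^{-d}$ we get the first of the inequalities
\begin{equation}\label{eq:two}
P_0(x)\le\tfrac12P^*_0(x)+C\int_GU_0(xg)\wt g^{-d}dg,\qquad U_0(xg)\le C\wt g^dP^*_0(x).
\end{equation}
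The second follows from \eqref{eq:A}; in case (2) we also use \eqref{eq:fphi} and $P^*_\bm\le2^{|\bm|/2}P_0^*$.

If $W=S_\varphi f$, we now replace $U_\bj$ by its average $U_\bj*\chi_{\epsilon2^\bj}$. This preserves \eqref{eq:two}, because $\wt{gh}\approx\wt g$ for $h\in B(1,\dots,1)$. By the definitions, the Cauchy-Schwarz inequality and \eqref{eq:avg},
\begin{equation}\label{eq:UW}
\sup_\bj U_\bj\le W\ \text{ in case (1)},\qquad\Big(\sum_\bj U_\bj^2\Big)^{1/2}\lesssim W\ \text{ in case (2)}.
\end{equation}

Since $ds>Q_*$, the integral in \eqref{eq:two} is at most $CP_0^*(x)^{1-s}M_{it}(U_0^s)(x)$. Young's inequality then gives, at every scale,
\[
P_\bj\le\tfrac34P^*_\bj+CM_{it}(U_\bj^s)^{1/s}.
\]
Apply this at the scale $\bj+\bi$, multiply by $\omega(\bi)$, take the supremum and use \eqref{eq:sub}. We find
\begin{equation}\label{eq:B}
P^*_\bj(x)\lesssim\sup_{\bi\in J}\omega(\bi)M_{it}(U_{\bj+\bi}^s)(x)^{1/s}\qquad\text{whenever }P^*_\bj(x)<\infty .
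\end{equation}

{\it Step 4.} Let $d_0$ be the least integer greater than $Q_*/s$. We show that $P^*_\bj<\infty$ a.e.\ for $d=d_0$, and we indicate $d$ by a superscript. Take $d_1=\max(d_0,2N)$, with $N$ from Lemma \ref{lem:inf}. By \eqref{eq:apriori}, $P^{d_1}_{\bj+\bi}(x)\le C_{f,x,\bj}2^{2N|\bi_-|}$ for $\bi\in J$. So \eqref{eq:B} applies everywhere with $d=d_1$, and with \eqref{eq:UW} it gives $\sup_\bj(P^{d_1}_\bj)^s\le C_fM_{it}(W^s)$.

Next, $|f*\eta_{[\bj]}(xh)|\le2^{kd_1}P^{d_1}_\bj(xhg)$ for $g\in B(2^\bj)$. Averaging the $s$-th power over $g$, we get
\[
|f*\eta_{[\bj]}(xh)|^s\le C_f\wt{2^{-\bj}h}^{Q_*}M_{it}M_{it}(W^s)(x).
\]
Hence $\sup_\bj P^{d_0}_\bj<\infty$ a.e., by \eqref{eq:FS}.

Thus \eqref{eq:B} holds a.e.\ with $d=d_0$ and a constant independent of $f$. Let $L\ge L(d_0)$. Then \eqref{eq:A} and \eqref{eq:B} give $\ML f\lesssim M_{it}(W^s)^{1/s}$ in case (1), and $(\GL f)^2\lesssim\sum_\bj M_{it}(U_\bj^s)^{2/s}$ in case (2). The proposition follows from \eqref{eq:FS}, \eqref{eq:UW} and \eqref{eq:easy}.
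\end{proof}

\section{A bilinear inequality for the heat semigroups}

The next lemma plays the role of Merryfield's lemma \cite{Mer}. Semigroup extensions of a characteristic function have been used for the same purpose in \cite{CCLLO,CFLY,Li,LLWW}, where they are composed with a cutoff function. We use no cutoff, so the inequality is quadratic in each of the two functions and can be iterated. The resulting tails are estimated afterwards.

In this section $\varphi=\nabla\mathfrak h$. In a partial convolution $*_A$, only the factors of $\mathfrak h$ or $\varphi$ indexed by $A$ are used.

\begin{lem}\label{lem:bilinear}
For $f\in L^2(\N)$ and real $b\in L^\infty(\N)$,
\begin{equation}\label{eq:bilinear}
\int_{\R_+^k}\int_\N|f*\varphi_\br|^2|b*\mathfrak h_\br|^2dx\frac{d\br}\br
\lesssim\sum_{A\subset\{1,\dots,k\}}\int_{\R_+^A}\int_\N|f*_A\mathfrak h_\br|^2|b*_A\varphi_\br|^2dx\frac{d\br}\br .
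\end{equation}
The term with $A=\emptyset$ is $\int|f|^2b^2$.
\end{lem}

\begin{proof}
We may assume $f$ real. Work first on one factor, with $u=e^{-t\Delta}f$ and $v=e^{-t\Delta}b$. For $t>0$, $u$ and its derivatives are in $L^2$, while $v$ and its derivatives are bounded. So we can integrate by parts:
\begin{align*}
-\frac d{dt}\int u^2v^2&=2\int v^2|\nabla u|^2+2\int u^2|\nabla v|^2+8\int uv\,\nabla u\cdot\nabla v\\
&\ge\int v^2|\nabla u|^2-14\int u^2|\nabla v|^2 .
\end{align*}
As $t\to0$, $u\to f$ in $L^2$ and $v\to b$ boundedly a.e. Hence
\begin{equation}\label{eq:one}
\int_0^\infty\!\!\int v^2|\nabla u|^2dx\,dt\le\int f^2b^2+14\int_0^\infty\!\!\int u^2|\nabla v|^2dx\,dt .
\end{equation}
Put $t=r_\mu^2$ and apply \eqref{eq:one} along $G_1,\dots,G_k$ in turn. At each step the other parameters are fixed, and $f$ and $b$ are replaced by the components of their convolutions along the other factors. These still lie in $L^2$ and $L^\infty$ respectively. Each step replaces a term by two terms, and after $k$ steps we reach \eqref{eq:bilinear}.
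\end{proof}

\begin{prop}\label{prop:good}
If $f\in L^2(\N)$ or $\ML f\in L^p$, then for all $\lambda>0$,
\begin{equation}\label{eq:good}
|\{S_{\nabla\mathfrak h}f>\lambda\}|\lesssim|\{\ML f>\lambda\}|+\lambda^{-2}\int_{\{\ML f\le\lambda\}}(\ML f)^2 .
\end{equation}
Consequently $\int\Theta(\GL f)\lesssim\int\Theta(\ML f)$ for $L\ge L_0$.
\end{prop}

\begin{proof}
Let $F=\{\ML f\le\lambda\}$; we may assume $|F^c|<\infty$. The function $f^\epsilon=f*\mathfrak h_{(\epsilon,\dots,\epsilon)}$ is in $L^2$. When $\ML f\in L^p$, this is because it is in $L^p\cap L^\infty$ by \eqref{eq:bdd}. Apply \eqref{eq:bilinear} to $f^\epsilon$ and $b=1_F$. The term with $A=\emptyset$ is at most $C\int_F(\ML f)^2$.

Let $A\ne\emptyset$. By \eqref{eq:bump},
\[
\bigotimes_{\mu\in A}\varphi^{(\mu)}=\sum_{\bm\in\mathbb N^A}2^{-(L+1)|\bm|}(\zeta^\bm)_{[\bm]},
\]
where the $\zeta^\bm$ are tensor products of functions of mean zero, supported in the unit balls and bounded in the Schwartz topology. Suppose $1_F*_A(\zeta^\bm)_{2^\bm\br}(x)\ne0$. Then $x=yh$ with $y\in F$, $h\in\prod_{\mu\in A}G_\mu$ and $|h_\mu|\le2^{m_\mu}r_\mu$. By the semigroup property, $f^\epsilon*_A\mathfrak h_\br=f*\mathfrak h_{\br'}$ with $r'_\mu\ge r_\mu$ for $\mu\in A$. So \eqref{eq:trans} gives
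\[
|f^\epsilon*_A\mathfrak h_\br(x)|\lesssim2^{L|\bm|}\lambda .
\]
As $\zeta^\bm$ has mean zero, we may replace $1_F$ by $-1_{F^c}$ in the convolution. By Minkowski's inequality and the $L^2$ Littlewood-Paley inequality on each factor, the square root of the term indexed by $A$ is at most
\[
C\lambda\sum_\bm2^{-|\bm|}\Big(\int_{\R^A_+}\|1_{F^c}*_A(\zeta^\bm)_\br\|_2^2\frac{d\br}\br\Big)^{1/2}\lesssim\lambda|F^c|^{1/2}.
\]
Letting $\epsilon\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{eq:energy}
\iint|f*\varphi_\br|^2(1_F*\mathfrak h_\br)^2dx\frac{d\br}\br\lesssim\int_F(\ML f)^2+\lambda^2|F^c| .
\end{equation}

Let $F'=\{M_{it}1_{F^c}\le1/2\}$, so that $|\N\setminus F'|\lesssim|F^c|$. The heat kernel is continuous and strictly positive. Thus, for $x\in F'$ and $y\in T(x,\br)$,
\[
1_F*\mathfrak h_\br(y)\gtrsim1_F*\chi_{2\br}(y)\gtrsim1_F*\chi_\br(x)\ge\tfrac12 .
\]
By Fubini's theorem, $\int_{F'}(S_\varphi f)^2$ is bounded by a multiple of the left side of \eqref{eq:energy}. Chebyshev's inequality gives \eqref{eq:good}.

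Finally, $\int_0^\infty\min(1,t/\lambda)^2\Theta'(\lambda)d\lambda\lesssim\Theta(t)$. Integrate \eqref{eq:good} against $\Theta'(\lambda)d\lambda$ and apply Proposition \ref{prop:grand}(2).
\end{proof}

\section{Atomic decomposition of the Hardy space $H^p(\N)$}

\subsection{The maximal function of a sum over shards}
Write $\boldsymbol\Delta=\Delta_1\cdots\Delta_k$. Let $\mathfrak F$ be a finite family of shards whose interiors lie in a set $E$ of finite measure. For $R\in\mathfrak F$, let $b_R$ be supported in $R^*$, with $\Delta_A^Mb_R\in L^2$ for every $A$, and put $a_R=\boldsymbol\Delta^Mb_R$. For $\bi\in\Z^A$ define
\[
c^A_\bi=\prod_{\mu\in A}4^{-Mi_\mu}\sum_{R\in\mathfrak F,\ \bj(R)|_A=\bi}\Delta^M_{A^c}b_R,\qquad
[\mathfrak F]^2=\sum_A\sum_{\bi\in\Z^A}\|c^A_\bi\|_2^2 .
\]
For $A=\emptyset$ there is a single function, $a=\sum_{R\in\mathfrak F}a_R$.

\begin{prop}\label{prop:key}
If $2M>Q_*(1/p-1)$, then $\|a\|_{H^p}\lesssim|E|^{1/p-1/2}[\mathfrak F]$.
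\end{prop}

\begin{proof}
Choose $q\in(1,2)$ with $2Mp>Q_*(q-p)$, and $\phi\in C_c^\infty(B(1,\dots,1))$ with $\int\phi=1$. For $\bm\in\mathbb N^k$ put
\[
E_\bm=\bigcup_{R\in\mathfrak F}T(x_R,2^{\bj(R)+\bm+2\sigma+1}).
\]
Since $T(x_R,2^{\bj(R)-\sigma})\subset E$, we have $M_{it}1_E\gtrsim2^{-Q_*|\bm|}$ on $E_\bm$. Therefore $|E_\bm|\lesssim2^{qQ_*|\bm|}|E|$. The function $c=\sup_{A,\bi}|c^A_\bi|$ is supported in $E_0$, so $\|c\|_q\lesssim|E|^{1/q-1/2}[\mathfrak F]$.

Given $\br$, take $\bl\in\Z^k$ with $2^{\bl-1}<\br\le2^\bl$, and write
\[
a*\phi_\br=\sum_{\bm\in\mathbb N^k}u_\bm,\qquad u_\bm=\sum_{(\bl-\bj(R))_+=\bm}a_R*\phi_\br .
\]
Then $u_\bm$ vanishes outside $E_\bm$. For each $\mu$ with $m_\mu=0$, insert the identity
\[
1_{\{j_\mu(R)\ge l_\mu\}}=1-\sum_{n_\mu\ge1}1_{\{j_\mu(R)=l_\mu-n_\mu\}} .
\]
This gives $u_\bm=\sum_\bn\pm v_\bn$, summed over the $\bn\in\mathbb N^k$ with $n_\mu=m_\mu$ whenever $m_\mu>0$. Here, with $A=\{\mu;\ n_\mu>0\}$ and $\bi=(\bl-\bn)|_A$,
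\[
v_\bn=\sum_{\bj(R)|_A=\bi}a_R*\phi_\br=\prod_{\mu\in A}\Big(\frac{2^{i_\mu}}{r_\mu}\Big)^{2M}c^A_\bi*(\tilde\Delta_A^M\phi)_\br ,
\]
where $\tilde\Delta_A$ is the right invariant version of $\Delta_A$. Thus $|v_\bn|\lesssim4^{-M|\bn|}M_{it}c$, uniformly in $\br$. Summing over $\bn$ and then over $\bm$, we get
\[
M_\phi a\lesssim\sum_\bm4^{-M|\bm|}1_{E_\bm}M_{it}c .
\]
By H\"older's inequality,
\[
\|M_\phi a\|_p^p\lesssim\sum_\bm4^{-Mp|\bm|}|E_\bm|^{1-p/q}\|c\|_q^p
\lesssim\sum_\bm2^{-(2Mp-Q_*(q-p))|\bm|}|E|^{1-p/2}[\mathfrak F]^p .
\]
The series converges, and Proposition \ref{prop:grand}(1) completes the proof.
\end{proof}

\subsection{The decomposition}
We use the stopping argument of Chang-Fefferman \cite{CF}, in a form close to that of \cite{CCLLO,WW}.

\begin{prop}\label{prop:dec}
Let $2M>Q_*(1/p-1)$. Suppose that $f$ vanishes weakly at infinity and $\GL f\in L^p$. Then $f=\sum_{\ell\in\Z}\lambda_\ell a_\ell$ in $H^p$, where the $a_\ell$ are $(p,M)$-atoms, $\|a_\ell\|_{H^p}\lesssim1$ and $\sum|\lambda_\ell|^p\lesssim\|\GL f\|_p^p$.

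Moreover, every $f\in L^2(\N)$ satisfies
\begin{equation}\label{eq:fG}
|\{|f|>1\}|\lesssim\int\min(1,\GL f)^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose a real even Schwartz function $\rho$, positive on $[0,2]$, whose Fourier transform is supported in a small interval about $0$. By finite propagation speed \cite{Mel}, $\kappa=\mathcal K(\rho)$ is supported in $B(\frac12,\dots,\frac12)$. Let $\beta=\mathcal K(\xi^{-2M-2}m_1/\rho)\in\Sc_\infty$, so that $\gamma=\beta*\boldsymbol\Delta^{M+1}\kappa$. For $R\in\mathfrak R_\bj$ put
\[
f_R=1_R\cdot(f*\beta_{[\bj]}),\qquad
b_R=4^{M(j_1+\dots+j_k)}f_R*(\boldsymbol\Delta\kappa)_{[\bj]},\qquad a_R=\boldsymbol\Delta^Mb_R .
\]
Then $\operatorname{supp}b_R\subset R^*$ and $f*\gamma_{[\bj]}=\sum_{R\in\mathfrak R_\bj}a_R$. This sum converges absolutely when tested against a Schwartz function, since $f*\beta_{[\bj]}$ has polynomial growth.

With $\kappa^A=\Delta_{A^c}^M\boldsymbol\Delta\kappa$, we have $\prod_{\mu\in A}4^{-Mj_\mu}\Delta_{A^c}^Mb_R=f_R*\kappa^A_{[\bj]}$. The spectral theorem gives $\|\sum_\bj u_\bj*\kappa^A_{[\bj]}\|_2^2\lesssim\sum_\bj\|u_\bj\|_2^2$. Shards of one scale are disjoint, so for every finite family $\mathfrak F$ and all signs,
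\begin{equation}\label{eq:orth}
\Big\|\sum_{R\in\mathfrak F}\pm a_R\Big\|_2^2+[\mathfrak F]^2\lesssim\sum_{R\in\mathfrak F}\|f_R\|_2^2 .
\end{equation}
By \eqref{eq:trans}, $\|f_R\|_\infty\lesssim\inf_R\mathcal A_{\bj(R)}f$. Hence
\begin{equation}\label{eq:half}
\|f_R\|_2^2\lesssim\int_{R\setminus\Omega}(\mathcal A_{\bj(R)}f)^2\qquad\text{whenever }|R\cap\Omega|\le|R|/2 .
\end{equation}

Define
\begin{gather*}
\Omega_\ell=\{\GL f>2^\ell\},\qquad\tilde\Omega_\ell=\{M_{it}1_{\Omega_\ell}>c_0\},\\
\mathfrak F_\ell=\{R;\ |R\cap\Omega_{\ell+1}|\le|R|/2<|R\cap\Omega_\ell|\}.
\end{gather*}
The set $\tilde\Omega_\ell$ is open and $|\tilde\Omega_\ell|\lesssim|\Omega_\ell|$. By \eqref{eq:avg} we can fix $c_0>0$ so that $|R\cap\Omega_\ell|>|R|/2$ implies $R^*\subset\tilde\Omega_\ell$. Each shard with $f_R\ne0$ lies in exactly one $\mathfrak F_\ell$. By \eqref{eq:half},
\[
\sum_{R\in\mathfrak F_\ell}\|f_R\|_2^2\lesssim\int_{\tilde\Omega_\ell\setminus\Omega_{\ell+1}}(\GL f)^2\lesssim4^\ell|\tilde\Omega_\ell| .
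\]
Discard the empty families, and put $\lambda_\ell=C2^\ell|\tilde\Omega_\ell|^{1/p}$ with $C$ large. Then $\sum\lambda_\ell^p\lesssim\|\GL f\|^p_p$, and $a_\ell=\lambda_\ell^{-1}\sum_{R\in\mathfrak F_\ell}a_R$ is a $(p,M)$-atom by \eqref{eq:orth}.

By Proposition \ref{prop:key} and Fatou's lemma, the sum of the $a_R$ over any subfamily of $\mathfrak F_\ell$ has $H^p$ quasi-norm at most $C\lambda_\ell$. Test the identity
\[
\sum_{\bj\in[-n,n]^k}f*\gamma_{[\bj]}=\sum_\ell\ \sum_{R\in\mathfrak F_\ell,\ \bj(R)\in[-n,n]^k}a_R
\]
against a Schwartz function. By \eqref{eq:bdd} the $\ell$-th term is $O(\lambda_\ell)$ uniformly in $n$, and $\sum\lambda_\ell<\infty$. Dominated convergence and \eqref{eq:rep} give $f=\sum\lambda_\ell a_\ell$ in $\Sc'(\N)$, and hence in $H^p$.

If $f\in L^2$, then $\sum_R\|f_R\|_2^2<\infty$, and $f=\sum_Ra_R$ unconditionally in $L^2$. The terms with $|R\cap\Omega_0|>|R|/2$ vanish outside $\tilde\Omega_0$. By \eqref{eq:orth} and \eqref{eq:half}, the sum of the other terms has squared $L^2$ norm at most $C\int_{\N\setminus\Omega_0}(\GL f)^2$. Chebyshev's inequality gives \eqref{eq:fG}.
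\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1)--(3) are equivalent by \eqref{eq:trans} and Proposition \ref{prop:grand}(1). By Proposition \ref{prop:grand}(2), each of (4) and (5) says that $f$ vanishes weakly at infinity and $\GL f\in L^p$. This follows from (1) by \eqref{eq:bdd} and Proposition \ref{prop:good}, and it implies (1) by Proposition \ref{prop:dec}. Each implication comes with the corresponding estimate.
\end{proof}

Proposition \ref{prop:dec} also shows that $L^2\cap H^p$ is dense in $H^p$.

\subsection{Atoms and the order of cancellation}
Assume \eqref{eq:H}. The coordinate on $G_\mu$ dual to $Y_{\mu1}$ defines a homomorphism $G\to\R$. It vanishes on $[G,G]$, so it descends to a homomorphism $\mathsf x_\mu:\N\to\R$. We have $|\mathsf x_\mu(\pi(h))|\le|h_\mu|$ and $X_{\mu1}\mathsf x_\mu=1$, while all other $X_{\nu j}$ annihilate $\mathsf x_\mu$.

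\begin{lem}\label{lem:poincare}
Let $b\in L^2(\N)$ have compact support and $\boldsymbol\Delta^Mb\in L^2$. Suppose that for each $\mu\in A$, $\mathsf x_\mu(\operatorname{supp}b)$ lies in an interval of length $\delta_\mu$. Then
\[
\|\Delta^M_{A^c}b\|_2\le\prod_{\mu\in A}\delta_\mu^{2M}\,\|\boldsymbol\Delta^Mb\|_2 .
\]
\end{lem}

\begin{proof}
Mollification on the left commutes with left invariant operators, so we may assume $b\in C_c^\infty$. Let $u\in C_c^\infty$ be supported in $\operatorname{supp}b$, and let $\mu\in A$. Integration along the flow of $X_{\mu1}$ and the spectral theorem give
\[
\|u\|_2\le\delta_\mu\|X_{\mu1}u\|_2\le\delta_\mu\|\Delta_\mu^{1/2}u\|_2\le\delta_\mu\|u\|_2^{1-\frac1{2M}}\|\Delta_\mu^Mu\|_2^{\frac1{2M}}.
\]
Thus $\|u\|_2\le\delta_\mu^{2M}\|\Delta_\mu^Mu\|_2$. Apply this once for each $\mu\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atom}]
Let $2M>Q_*(1/p-1)$. Propositions \ref{prop:good} and \ref{prop:dec} give the decomposition. For the converse we must bound $\|a\|_{H^p}$ uniformly over atoms $a$. By Lemma \ref{lem:poincare}, all $\Delta_A^Mb_R$ are in $L^2$. By Proposition \ref{prop:key} and Fatou's lemma, it suffices to show that $[\mathfrak F]\lesssim|E|^{1/2-1/p}$ for each finite family $\mathfrak F$ of the shards of $a$.

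Fix $A$. Put two shards of $\mathfrak F$ in the same class $\mathfrak C$ if they have the same $\bi=\bj(R)|_A$ and, for each $\mu\in A$, the same integer part of $2^{-i_\mu}\mathsf x_\mu(x_R)$. The function $\sum_{R\in\mathfrak C}b_R$ satisfies the hypothesis of Lemma \ref{lem:poincare} with $\delta_\mu\approx2^{i_\mu}$. For fixed $\bi$, the supports of these functions have bounded overlap. Therefore
\[
\sum_\bi\|c^A_\bi\|_2^2\lesssim\sum_{\mathfrak C}\Big\|\sum_{R\in\mathfrak C}a_R\Big\|_2^2\le|E|^{1-2/p}.
\]
The last inequality follows by averaging the square of (ii) over independent signs, one for each class and one for all shards outside $\mathfrak F$.

Now let $2M\le Q_\mu(1/p-1)$ for some $\mu$. Take a shard $R$ and $b\in C_c^\infty(R^*)$ with $\int b\ne0$. Then $a=\boldsymbol\Delta^Mb$ is a multiple of an atom. Write $a=\Delta_\mu^Mc$ with $c=\prod_{\nu\ne\mu}\Delta_\nu^Mb$. Integration by parts gives $\int c\prod_{\nu\ne\mu}\mathsf x_\nu^{2M}\ne0$. The product in this integral is constant on the cosets of $\pi(G_\mu)$. So $I(x)=\int_{G_\mu}c(xh)dh$ is nonzero on a set of cosets of positive measure.

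Choose $\phi^{(\mu)}\in C_c^\infty(G_\mu)$ with $\tilde\Delta_\mu^M\phi^{(\mu)}=1$ on the ball of radius $2$; a cutoff of a multiple of $\mathsf x_\mu^{2M}$ will do. Use functions of integral one in the other factors and let their scales tend to zero. For all large $h\in G_\mu$ we get
\[
\ML a(xh)\gtrsim\big|a*_{\{\mu\}}\phi^{(\mu)}_{|h|}(xh)\big|=|I(x)|\,|h|^{-Q_\mu-2M}.
\]
Since $p(Q_\mu+2M)\le Q_\mu$, it follows that $\ML a\notin L^p$.
\end{proof}

\begin{rem}
Without \eqref{eq:H}, Propositions \ref{prop:key} and \ref{prop:dec} still give an atomic characterization. One adds to (i) and (ii) the condition $[\mathfrak F]\le|E|^{1/2-1/p}$ for all finite subfamilies $\mathfrak F$, which the atoms constructed above satisfy by \eqref{eq:orth}. We have shown that this condition is redundant only under \eqref{eq:H}.
\end{rem}

\subsection{Lifting of $H^1$}
The next proof uses almost invariant functions on $\ker\pi$, as in the transference method of Coifman-Weiss \cite{CW}.

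\begin{proof}[Proof of Theorem \ref{thm:lift}]
A $(1,M)$-atom is supported in a set of measure at most $C|E|$, so its $L^1$ norm is bounded. Hence $H^1\subset L^1$ on both groups, by Proposition \ref{prop:dec}. Since $(\pi_*F)*\Phi=\pi_*(F*\Phi)$, we have $\ML(\pi_*F)\le\pi_*(\ML F)$. Thus $\pi_*$ maps $H^1(G)$ boundedly into $H^1(\N)$.

Conversely, let $0\ne f\in H^1(\N)$ and $\zeta=\sum_{\bj\in[-n,n]^k}\gamma_{[\bj]}$. The function $\gamma_\br-\zeta*\gamma_\br$ is the $\br$-dilate of a function in a fixed bounded subset of $\Sc_0$, and for given $\br$ it vanishes when $n$ is large. Since $\GL f\in L^1$, dominated convergence gives $\|g_\gamma(f-f*\zeta)\|_1\to0$. Fix $n$ with $\|f-f*\zeta\|_{H^1}\le\frac12\|f\|_{H^1}$.

The group $Z=\ker\pi$ is nilpotent, hence amenable. So there are probability densities $v_i$ on $Z$ with $\|v_i(\cdot\,z)-v_i\|_1\to0$ for each $z\in Z$. Let $\varsigma:\N\to G$ be a continuous section of $\pi$. For $u$ on $\N$, set $u^{(i)}(z\varsigma(x))=v_i(z)u(x)$. This lifting preserves $L^1$ norms, and $\pi_*u^{(i)}=u$. Write $\varsigma(x)h^{-1}=z(x,h)\varsigma(xh^{-1})$ with $z(x,h)\in Z$. For integrable $\Psi$ on $G$ with values in a Hilbert space,
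\[
\|f^{(i)}*\Psi-(f*\Psi)^{(i)}\|_1\le\iint\|v_i(\cdot\,z(x,h))-v_i\|_1\,|f(xh^{-1})|\,|\Psi(h)|\,dx\,dh\longrightarrow0 .
\]
Take $\Psi=(\zeta*\gamma_\br)_\br$, with values in $L^2(d\br/\br)$. It is integrable, since $\zeta*\gamma_\br=0$ for $\br$ outside a compact subset of $\R^k_+$. We obtain $\|g_\gamma(f^{(i)}*\zeta)\|_{L^1(G)}\to\|g_\gamma(f*\zeta)\|_{L^1(\N)}$.

By Theorem \ref{thm:main} on both groups, for large $i$ the function $F=f^{(i)}*\zeta$ satisfies
\[
\|F\|_{H^1(G)}\lesssim\|f\|_{H^1(\N)},\qquad\|f-\pi_*F\|_{H^1(\N)}\le\tfrac12\|f\|_{H^1(\N)} .
\]
Repeat the construction with $f-\pi_*F$ and sum the resulting geometric series.
\end{proof}

\section{Flag-like singular integrals}

\subsection{Boundedness on $H^p(\N)$ and the endpoint estimate}
By \eqref{eq:AO} and the Cotlar-Stein lemma, the series defining $T_K$ converges strongly to a bounded operator on $L^2(\N)$. For $\zeta\in\Sc_\infty$, \eqref{eq:AO} shows that each seminorm of $\Phi^\bj_{[\bj]}*\zeta$ is $O(2^{-|\bj|})$. Hence $K*\zeta\in\Sc_\infty$ and
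\begin{equation}\label{eq:TK}
(T_Kf)*\zeta=f*(K*\zeta).
\end{equation}
By \eqref{eq:rep} this identity determines $T_Kf$, so $T_K$ depends only on $K$. On $\N_0$, the operator $T_{K^\flat}$ of \cite{WW} is a limit of convolutions with regularizations of $K$ that are uniformly product kernels \cite[Section 5]{WW}. It therefore satisfies \eqref{eq:TK} and equals $T_K$.

\begin{proof}[Proof of Theorem \ref{thm:sio}: the upper bounds]
The estimate just used is invariant under dilations. So $K*\gamma_\br$ is the $\br$-dilate of a function in a bounded subset of $\Sc_0$, and \eqref{eq:TK} gives
\begin{equation}\label{eq:pt}
g_\gamma(T_Kf)\lesssim\GL f,\qquad f\in L^2 .
\end{equation}
Theorem \ref{thm:main} and Proposition \ref{prop:good} give $\|T_Kf\|_{H^p}\lesssim\|f\|_{H^p}$ on the dense subspace $L^2\cap H^p$. The continuous extension still satisfies \eqref{eq:TK}.

For \eqref{eq:weak} we may take $\lambda=1$. Let $\Theta(t)=\min(t^{1/2},t^{3/2})$, which dominates $\min(1,t)^2$. By \eqref{eq:fG}, Proposition \ref{prop:grand}(2), \eqref{eq:pt} and Proposition \ref{prop:good},
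\begin{equation}\label{eq:chain}
|\{|T_Kf|>1\}|\lesssim\int\Theta(g_\gamma T_Kf)\lesssim\int\Theta(\GL f)\lesssim\int\Theta(\ML f)\lesssim\int\Theta(M_{it}f).
\end{equation}
Put $\Lambda(t)=t\log^{k-1}(2+t)$. The classical iteration of $k$ weak type $(1,1)$ maximal inequalities \cite{JMZ} gives $|\{M_{it}f>t\}|\lesssim\int\Lambda(|f|/t)$. Since $\Lambda(u/t)\lesssim\Lambda(u)\Lambda(1/t)$,
\[
\int\Theta(M_{it}f)\lesssim\int_0^\infty\Theta'(t)\Lambda(1/t)\,dt\int\Lambda(|f|)\lesssim\int\Lambda(|f|).\qedhere
\]
\end{proof}

\begin{rem}
By \eqref{eq:chain}, any weak type $L(\log L)^j$ estimate for the tube maximal function passes to $T_K$. For the projection $\R^{3m}\to\R^{2m}$, where \eqref{eq:H} fails, one can take $j=1$ \cite{LLWW}. This gives, for convolution operators, the endpoint estimate that \cite{LLWW} leaves to later work.
\end{rem}

\subsection{Optimality of the exponent}
\begin{proof}[Proof of Theorem \ref{thm:sio}: the lower bound]
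Assume \eqref{eq:H}. Let $\theta_\mu\in C_c^\infty(G_\mu)$ be nonnegative, invariant under inversion, and equal to $1$ on the ball of radius $6$. Put
\[
\Phi(h)=\prod_\mu\mathsf x_\mu(\pi(h))\theta_\mu(h_\mu)\in\Sc_0,\qquad K=\sum_\bj\Phi_{[\bj]},\qquad f=1_{T(e,(1,\dots,1))}.
\]
For $\bj$ with all $j_\mu\ge2$, let
\[
W_\bj=\{x\in T(e,2^\bj);\ \mathsf x_\mu(x)>2^{j_\mu-1}\text{ for all }\mu\}.
\]
These sets are disjoint. Each contains a tube of size $2^{\bj-2}$, so $|W_\bj|\approx V(2^\bj)$.

If $x\in W_\bj$ and $f(xh^{-1})\ne0$, then $\mathsf x_\mu(\pi(h))>2^{j_\mu-2}$ for all $\mu$. So every term of the series for $T_Kf(x)$ is nonnegative. By \eqref{eq:avg}, for a.e.\ $x\in W_\bj$,
\[
T_Kf(x)\ge f*\Phi_{[\bj]}(x)\gtrsim f*\chi_{6\cdot2^\bj}(x)\gtrsim V(2^\bj)^{-1}.
\]
Recall that $V$ is doubling and tends to infinity. Let $c>0$ be a small constant and let $\lambda$ be small. For each choice of $2\le j_2,\dots,j_k\le c\log(1/\lambda)$ there is then $j_1\ge2$ such that $V(2^\bj)\approx1/\lambda$ and $T_Kf>\lambda$ on $W_\bj$. Summing the measures of these sets gives $|\{T_Kf>\lambda\}|\gtrsim\lambda^{-1}\log^{k-1}(1/\lambda)$.
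\end{proof}

\section{The Cauchy-Szeg\H o projection and holomorphic Hardy spaces}

We return to $\N_0$. Holomorphic functions on Siegel domains satisfy heat equations; this was observed and exploited in \cite{CDLWW,WW1}. On $\mathcal D$ it takes the following form. Put $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$ and $\varepsilon(\br)=\sum_\mu4n_\mu r_\mu^2e_\mu$. The map $\br\mapsto\varepsilon(\br)$ takes $\R^3_+$ onto $\R^2_+$.

\begin{lem}\label{lem:heat}
Let $F\in H^p(\mathcal D)$, $0<p<\infty$. For every $\varepsilon\in\R^2_+$, $F_\varepsilon$ is bounded and
\[
F_\varepsilon*\mathfrak h_\br=F_{\varepsilon+\varepsilon(\br)},\qquad\|M_{\mathfrak h}F_\varepsilon\|_p\lesssim\|F\|_{H^p(\mathcal D)} .
\]
\end{lem}

\begin{proof}
Left translations of $\N_0$ and positive shifts of $\varepsilon$ act holomorphically on $\mathcal D$. By the mean value inequality for $|F|^p$ and Cauchy's estimates, $F_{\varepsilon'}$ and each of its left invariant derivatives are bounded, uniformly in $\varepsilon'\ge\varepsilon$.

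Write $z_{\mu j}=x_j+iy_j$ and $D_\mu=e_\mu\cdot\nabla_t$. The horizontal fields of the $\mu$-th factor are $X_j=\partial_{x_j}+2y_jD_\mu$ and $X'_j=\partial_{y_j}-2x_jD_\mu$. Holomorphy gives
\[
(X_j+iX_j')F_\varepsilon=0,\qquad e_\mu\cdot\nabla_\varepsilon F_\varepsilon=iD_\mu F_\varepsilon .
\]
Since $(X_j-iX'_j)(X_j+iX'_j)=X_j^2+X_j'^2-4iD_\mu$, we get $\Delta_\mu F_\varepsilon=-4n_\mu e_\mu\cdot\nabla_\varepsilon F_\varepsilon$. So $e^{-(r_\mu^2-\tau)\Delta_\mu}F_{\varepsilon+4n_\mu\tau e_\mu}$ is independent of $\tau\in[0,r_\mu^2]$. This proves the identity.

For fixed $z$, the function $t+i\varepsilon'\mapsto F_{\varepsilon+\varepsilon'}(z,t)$ is bounded and holomorphic on the product of two upper half planes, and continuous on its closure. Its modulus to the power $p/2$ is subharmonic in each variable, so it is majorized by the double Poisson integral of $|F_\varepsilon(z,\cdot)|^{p/2}$. Apply the strong maximal theorem in $L^2(\R^2)$ and integrate in $z$. This gives $\|\sup_{\varepsilon'}|F_{\varepsilon+\varepsilon'}|\|_p\lesssim\|F_\varepsilon\|_p$.
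\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
(1) By Lemma \ref{lem:app}, $\mathcal P=T_K$ for a product kernel $K$. By Theorem \ref{thm:sio} and density, $\mathcal P$ is a bounded projection on $H^p(\N_0)$.

Let $F\in H^p(\mathcal D)$. By Lemma \ref{lem:heat} and Theorem \ref{thm:main}, the $F_\varepsilon$ are bounded in $H^p(\N_0)$, and hence in $\Sc'(\N_0)$. Let $f$ be their limit along some sequence $\varepsilon\to0$. Then $\|f\|_{H^p}\lesssim\|F\|_{H^p(\mathcal D)}$ and $f*\mathfrak h_\br=F_{\varepsilon(\br)}$. This identity shows that $F_\varepsilon\to f$ as $\varepsilon\to0$ without restriction, and that $\|F\|_{H^p(\mathcal D)}\le\|M_{\mathfrak h}f\|_p$. So $F\mapsto f$ is an isomorphism onto a subspace of $H^p(\N_0)$. This subspace is closed, because $H^p(\mathcal D)$ is complete.

Each $F_\varepsilon$ lies in $L^p\cap L^\infty\subset L^2$, and by Lemma \ref{lem:heat} it is the boundary value of a function in $H^2(\mathcal D)$. So $\mathcal PF_\varepsilon=F_\varepsilon$, and \eqref{eq:TK} gives $F_\varepsilon*\zeta=F_\varepsilon*(K*\zeta)$ for $\zeta\in\Sc_\infty$. In the limit, $f*\zeta=(\mathcal Pf)*\zeta$. Hence $f=\mathcal Pf$ by \eqref{eq:rep}.

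Conversely, let $u\in L^2\cap H^p$. Then $\mathcal Pu$ is the $L^2$ boundary value of some $F\in H^2(\mathcal D)$. Lemma \ref{lem:heat} gives $F_{\varepsilon(\br)}=\mathcal Pu*\mathfrak h_\br$, so $F\in H^p(\mathcal D)$. By density, the closed subspace above contains $\mathcal PH^p(\N_0)$.

(2) The upper bound follows from Lemma \ref{lem:app} and from \eqref{eq:weak} with $k=2$. For the lower bound, let $f=1_U$, where $U$ is a compact neighborhood of $e$. For integers $m\ge j\ge j_0$, consider the disjoint sets
\[
W_{m,j}=\{2^m<|z_1|<2^{m+1},\ 2^j<|z_2|<2^{j+1},\ |z_3|<2^j,\ |t_1|<c4^m,\ |t_2|<c4^j\}.
\]
Let $x=(z,t)\in W_{m,j}$, $y\in U$ and $y^{-1}x=(z',t')$. Then $|z'-z|\lesssim1$, $|t_1'-t_1|\lesssim2^m$ and $|t_2'-t_2|\lesssim2^j$. So the two numbers $|z'_\alpha|^2+|z'_3|^2-it'_\alpha$ have arguments $O(c+2^{-j_0})$. Fix $c$ small and $j_0$ large. Then all terms of \eqref{eq:szego} at $y^{-1}x$ have arguments in $(-\pi/4,\pi/4)$. Keeping only the term $l=0$, we get
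\[
\operatorname{Re}\mathcal Pf(x)=\operatorname{Re}\int_U\mathsf S(y^{-1}x)\,dy\gtrsim4^{-m(n_1+1)-j(n_2+n_3+1)}\approx|W_{m,j}|^{-1}.
\]
For small $\lambda$ there are at least $c'\log(1/\lambda)$ pairs $(m,j)$ such that $|W_{m,j}|\approx1/\lambda$ and $|\mathcal Pf|>\lambda$ on $W_{m,j}$. Hence $|\{|\mathcal Pf|>\lambda\}|\gtrsim\lambda^{-1}\log(1/\lambda)$.
\end{proof}

\appendix
\section{Dyadic decompositions of the Cauchy-Szeg\H o kernel}

The projection \eqref{eq:pi0} is injective on $\HH_1\times\HH_3$ and on $\HH_2\times\HH_3$, and each of these is a stratified group. So $\N_0$ is also a quotient of a product of two stratified groups, in two ways. The first assertion below is due to Wang and Wu \cite[Section 5.3]{WW}. The second is in the spirit of the decompositions into flag kernels in \cite{NRS}.

\begin{lem}\label{lem:app}
$\mathcal P$ is a flag-like singular integral for the product $\HH_1\times\HH_2\times\HH_3$ of three factors. Moreover $\mathcal P=\mathcal P'+\mathcal P''$, where $\mathcal P'$ and $\mathcal P''$ are flag-like singular integrals for the products $(\HH_1\times\HH_3)\times\HH_2$ and $(\HH_2\times\HH_3)\times\HH_1$ of two factors, respectively.
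\end{lem}

\begin{proof}
For $b\in C_c^\infty(\R^3_+)$, define a function in $\Sc_\infty$ by
\[
\Phi^b(z,u)=\int_{\R^3_+}b(\xi)\prod_{\mu=1}^3(4\xi_\mu)^{n_\mu}e^{-2\pi\xi_\mu(|z_\mu|^2-iu_\mu)}\,d\xi .
\]
Its dilate $(\Phi^b)_\br$ is obtained by replacing $b(\xi)$ with $b(r_1^2\xi_1,r_2^2\xi_2,r_3^2\xi_3)$. Integration over the fibers $u=(t_1-v,t_2-v,v)$ restricts the partial Fourier transform to the plane $\xi_3=\xi_1+\xi_2$. Thus
\[
\pi_*\Phi^b(z,t)=\int_{\R^2_+}b(\xi)e^{2\pi i(\xi_1t_1+\xi_2t_2)}\prod_{\mu=1}^3(4\xi_\mu)^{n_\mu}e^{-2\pi\xi_\mu|z_\mu|^2}\Big|_{\xi_3=\xi_1+\xi_2}d\xi_1d\xi_2 .
\]
With $b$ replaced by $1$, this is Gindikin's formula for the kernel of $\mathcal P$ \cite[Appendix A]{WW}. The variable $t$ is central, so $f*\Phi^b=\mathcal B_b\mathcal Pf$, where $\mathcal B_b$ is the Fourier multiplier in $t$ with symbol $b(\xi_1,\xi_2,\xi_1+\xi_2)$. The Fourier transform of $\mathcal Pf$ in $t$ is supported in the closure of $\R^2_+$.

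Choose $\theta\in C_c^\infty(0,\infty)$ with $\sum_j\theta(4^j\xi)=1$ for $\xi>0$. For $b=\theta\otimes\theta\otimes\theta$ we obtain $\mathcal Pf=\sum_{\bj\in\Z^3}f*(\Phi^b)_{[\bj]}$ in $L^2$. This is the first assertion.

Next choose $\vartheta\in C_c^\infty(0,\infty)$ with $\vartheta(v)+\vartheta(1-v)=1$ for $0<v<1$. The function $b'(\xi)=\vartheta(\xi_1/\xi_3)\theta(\xi_3)\theta(\xi_2)$ lies in $C_c^\infty(\R^3_+)$. The operator
\[
\mathcal P'f=\sum_{m,j\in\Z}f*(\Phi^{b'})_{[(m,j,m)]}
\]
is a flag-like singular integral for $(\HH_1\times\HH_3)\times\HH_2$. It equals $\mathcal P$ followed by the multiplier $\vartheta(\xi_1/(\xi_1+\xi_2))$. Define $\mathcal P''$ by interchanging the indices $1$ and $2$. The two multipliers add up to $1$ on $\R^2_+$, so $\mathcal P=\mathcal P'+\mathcal P''$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} M. Calzi, A note on Hardy spaces on polyhedral tube domains, arXiv:2610.09732.
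\bibitem{CDLWW} D.-C. Chang, X. T. Duong, J. Li, W. Wang and Q. Wu, Fundamental properties of Cauchy-Szeg\H o projection on quaternionic Siegel upper half space and applications, arXiv:2110.12210.
\bibitem{CF} S.-Y. A. Chang and R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, {\it Ann. of Math.} {\bf 112} (1980).
\bibitem{CCLLO} P. Chen, M. G. Cowling, M.-Y. Lee, J. Li and A. Ottazzi, Flag Hardy space theory on Heisenberg groups and applications, arXiv:2102.07371.
\bibitem{CW} R. R. Coifman and G. Weiss, {\it Transference methods in analysis}, Amer. Math. Soc., 1977.
\bibitem{CFLY} M. G. Cowling, Z. Fan, J. Li and L. Yan, Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions, arXiv:2210.01265.
\bibitem{CLLP} M. G. Cowling, M.-Y. Lee, J. Li and J. Pipher, An endpoint estimate for product singular integral operators on stratified Lie groups, arXiv:2312.15920.
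\bibitem{FeS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, {\it Acta Math.} {\bf 129} (1972).
\bibitem{FS} G. B. Folland and E. M. Stein, {\it Hardy spaces on homogeneous groups}, Princeton Univ. Press, 1982.
\bibitem{FGWW} Z. Fu, L. Grafakos, W. Wang and Q. Wu, Characterizations of Hardy spaces on tube domains over polyhedral cones, arXiv:2603.16097.
\bibitem{FLLWW} Z. Fu, J. Li, C.-W. Liang, W. Wang and Q. Wu, Twisted multiparameter singular integrals -- real variable methods and applications, I, arXiv:2603.26119.
\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, {\it Math. Scand.} {\bf 104} (2009).
\bibitem{HLS} Y. Han, G. Lu and E. Sawyer, Flag Hardy spaces and Marcinkiewicz multipliers on the Heisenberg group, {\it Anal. PDE} {\bf 7} (2014).
\bibitem{Hu} A. Hulanicki, A functional calculus for Rockland operators on nilpotent Lie groups, {\it Studia Math.} {\bf 78} (1984).
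\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund, Note on the differentiability of multiple integrals, {\it Fund. Math.} {\bf 25} (1935).
\bibitem{Li} J. Li, On Fefferman-Stein type inequality on Shilov boundaries and applications, arXiv:2311.05291.
\bibitem{LLSY} J. Li, W. Li, L. Song and L. Yan, Fefferman-Stein type inequalities via area and maximal functions for Schr\"odinger operators with applications, arXiv:2609.08193.
\bibitem{LLWW} J. Li, C.-W. Liang, C. Wen and Q. Wu, Maximal functions with twisted structures, distribution inequality and applications, arXiv:2604.00345.
\bibitem{Mel} R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in {\it Hyperbolic equations and related topics}, Academic Press, 1986.
\bibitem{Mer} K. G. Merryfield, On the area integral, Carleson measures and $H^p$ in the polydisc, {\it Indiana Univ. Math. J.} {\bf 34} (1985).
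\bibitem{MRS} D. M\"uller, F. Ricci and E. M. Stein, Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I, {\it Invent. Math.} {\bf 119} (1995).
\bibitem{NRS} A. Nagel, F. Ricci and E. M. Stein, Singular integrals with flag kernels and analysis on quadratic CR manifolds, {\it J. Funct. Anal.} {\bf 181} (2001).
\bibitem{Ry} V. S. Rychkov, On a theorem of Bui, Paluszy\'nski, and Taibleson, {\it Proc. Steklov Inst. Math.} {\bf 227} (1999).
\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, {\it Weighted Hardy spaces}, Lecture Notes in Math. {\bf 1381}, Springer, 1989.
\bibitem{WW1} W. Wang and Q. Wu, Decomposition theorems for Hardy spaces on products of Siegel upper half spaces and bi-parameter Hardy spaces, arXiv:2302.00490.
\bibitem{WW} W. Wang and Q. Wu, Flag-like singular integrals and associated Hardy spaces on a kind of nilpotent Lie groups of step two, arXiv:2406.01453.
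\end{thebibliography}

\end{document}
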